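\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{{\bf Irregular subgraphs of multigraphs \\ with arbitrary degrees}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every multigraph has a spanning subgraph in which each degree occurs at most
$(1+\eps)\sum_v \frac{1}{d(v)+1}+O_\eps(1)$ times, and that every simple graph with no component
of order at most two has irregularity strength at most $(1+\eps)\sum_v\frac{1}{d(v)}+O_\eps(1)$.
In fact, both sums may be restricted to the heaviest band of degrees of bounded ratio.
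Hence the bounds conjectured by Alon and Wei and by Faudree and Lehel hold asymptotically with the
minimum degree replaced by a harmonic mean, and the former holds for arbitrary edge multiplicities.
\end{abstract}

\medskip
{\noindent\small \textbf{Keywords:} irregular subgraph, repeated degrees, irregularity strength,
multigraph, Caro--Wei sum.}

\section{Introduction}

Multigraphs in this paper are finite and loopless, and a graph is a multigraph without parallel edges.
We write $m(H,k)$ for the number of vertices having degree $k$ in $H$, and put $m(H)=\max_k m(H,k)$.

If $G$ is $d$-regular and has $n$ vertices, then $m(H)\ge \frac{n}{d+1}$ for each spanning subgraph
$H$ of $G$. Alon and Wei~\cite{AW} conjectured that some $H$ has all the numbers $m(H,0),\dots,m(H,d)$
within $2$ of $\frac{n}{d+1}$, and that the upper bound survives under a minimum degree condition.

\begin{conjecture}[Alon \& Wei~\cite{AW}]\label{conj:AW}
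If $G$ is a graph of order $n$ and minimum degree $\delta$, then $m(H)\le\frac{n}{\delta+1}+2$ for
some spanning subgraph $H$ of $G$.
\end{conjecture}

They proved the bound $(1+o(1))\lceil\frac{n}{\delta+1}\rceil+2$.
For regular graphs, the asymptotic two-sided estimate was obtained by Fox, Luo and Pham~\cite{FLP}
for $d=o(n/\log^{12}n)$, and by Montgomery, Pokrovskiy and Sudakov~\cite{MPS} for $d=o(n)$.
Lu\v{z}ar, Przyby{\l}o and Sot\'ak~\cite{LPS} found the best possible deviation for each cubic graph,
and Cao, Tang and Wu~\cite{CTW} settled the regular case when $n$ is large compared with $d$.

A closely related parameter is the \emph{irregularity strength} $s(G)$ of a graph~\cite{CJLORS}.
It is the least $k$ for which the edges can be given weights from $\{1,\dots,k\}$ so that all weighted
degrees are distinct. Faudree and Lehel~\cite{FL} conjectured that $s(G)\le\frac nd+O(1)$ for
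$d$-regular graphs with $d\ge2$. Przyby{\l}o and Wei~\cite{PW} confirmed this asymptotically, and a
proof has just appeared.

\begin{theorem}[Deng~\cite{Deng}]\label{thm:Deng}
There is a constant $C$ such that $s(G)\le\frac n\delta+C$ for every graph $G$ of order $n$ and
minimum degree $\delta\ge1$ with no isolated edge.
\end{theorem}

The two problems meet in multigraphs, since a weighting of $G$ corresponds to a spanning subgraph of the
multigraph obtained by replicating the edges of $G$. Ma and Xie~\cite{MX} proposed a version of the
Alon--Wei conjecture for regular multigraphs which implies the Faudree--Lehel conjecture, and they
proved that a deviation of at most $2d^2$ from $\frac{n}{d+1}$ is attainable in every $d$-regular
multigraph. This is asymptotically sharp only for $d=o(n^{1/3})$.

All the bounds above depend on the minimum degree, so a single vertex of small degree makes them trivial.
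The same applies to the bound $s(G)\le\sum_v 1/\min\{d(v),2\delta\}+O(1+n/\delta^2)$
from~\cite[Lemma~5]{Deng}. There is, however, a natural guess for the contribution of each vertex.
If the degree of $v$ in $H$ were uniformly distributed, then $v$ would add at most $\frac1{d(v)+1}$ to the
expectation of each $m(H,k)$. This suggests replacing $\frac{n}{\delta+1}$ by $\sum_v\frac1{d(v)+1}$,
the sum known from the Caro--Wei bound on the independence number.

We prove that this guess is asymptotically valid for all multigraphs. Moreover, vertices of very
different degrees turn out not to compete. For $K>1$, let
$$
\beta_K(G)=\max_{D>0}\ \sum_{v\,:\ D\le d(v)+1<KD}\frac1{d(v)+1}\,,
\qquad\text{so that}\qquad
\beta_K(G)\le\sum_v\frac1{d(v)+1}\le\frac n{\delta+1}\,.
$$

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $K$ such that every multigraph $G$ has a spanning subgraph $H$ with
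$$
m(H)\le(1+\eps)\,\beta_K(G)+K\,.
$$
\end{theorem}

Since parallel edges are allowed, we can derive the corresponding result for weightings.

\begin{theorem}\label{thm:strength}
For every $\eps>0$ there is $K$ such that every graph $G$ with no component of order at most $2$ satisfies
$$
s(G)\le(1+\eps)\max_{D>0}\sum_{v\,:\ D\le d(v)<KD}\frac1{d(v)}+K
\ \le\ (1+\eps)\sum_v\frac1{d(v)}+K\,.
$$
\end{theorem}

The leading constant $1$ is optimal in both theorems, already for regular graphs.
For irregular graphs the gain over $\frac n\delta$ can be arbitrarily large. For instance, if one vertex has
degree $1$ and the others have degree at least $\sqrt n$, then Theorem~\ref{thm:Deng} gives
$s(G)\le n+C$, while Theorem~\ref{thm:strength} gives $s(G)\le(1+o(1))\sqrt n$.
On the other hand, our results are asymptotic. They do not settle Conjecture~\ref{conj:AW} with its
constant $2$, and for regular graphs Theorem~\ref{thm:Deng} is more precise than Theorem~\ref{thm:strength}.

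The asymptotic results in~\cite{AW,FLP,MPS,PW} build on a random subgraph introduced by Frieze, Gould,
Karo\'nski and Pfender~\cite{FGKP}, in which $uv$ is kept if $x_u+x_v\ge1$, for independent uniform
$x_v\in[0,1]$. In this model parallel edges behave alike, so in a multigraph the degrees are not uniform.
The numbers $m(H,k)$ also need not be concentrated, as $K_{2,n}$ shows. We proceed differently.
The large-scale distribution of degrees is arranged by passing, through a cut sparsifier, to an auxiliary
multigraph of bounded degree, where the local adjustments of Ma and Xie~\cite{MX} apply.
The small-scale distribution is then flattened by a small random perturbation, whose outcome is
fixed one dyadic scale at a time by the Lov\'asz Local Lemma.

\section{Proof of Theorem~\ref{thm:main}}

We call $\frac1{d(v)+1}$ the \emph{mass} of $v$. For $y\colon E(G)\to\R$, we write
$y(v)=\sum_{e\ni v}y(e)$. The \emph{core number} $c(v)$ is the largest $c$ such that $v$ lies in a
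subgraph of minimum degree at least $c$. Thus $c(v)\le d(v)$, and at least $c(v)$ edges join $v$ to
vertices $u$ with $c(u)\ge c(v)$.

\begin{observation}\label{obs:count}
Let $K>2$ and $\beta_K(G)\le q$. For all real $D,x\ge1$,
\begin{enumerate}[(i)]
\item at most $2qD$ vertices satisfy $d(v)+1\le D$;
\item at most $20qx$ vertices satisfy $c(v)\le x$, and their degrees sum to at most $40qx^2$.
\end{enumerate}
\end{observation}

\begin{proof}
At most $qD$ vertices satisfy $D/2<d(v)+1\le D$, and summing over $D,D/2,\dots$ gives $(i)$.
Repeatedly deleting a vertex of current degree at most $x$ removes exactly the set
$S=\{v:c(v)\le x\}$. Hence at most $x|S|$ edges meet $S$, and $\sum_{v\in S}d(v)\le2x|S|$.
So at least half of the vertices of $S$ have degree at most $4x$, and $(i)$ yields
$|S|\le4q(4x+1)\le20qx$.
\end{proof}

Besides the Chernoff bounds, McDiarmid's bounded differences inequality and the symmetric Local Lemma
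(see~\cite{AS,McD}), we use the following two results.

\begin{theorem}[Batson, Spielman \& Srivastava~\cite{BSS}]\label{thm:BSS}
Let $0<\eta<1$. The edges of every multigraph on $N$ vertices can be given nonnegative real weights,
only $O(N/\eta^2)$ of them nonzero, so that every cut with $k$ edges has total weight between $(1-\eta)k$
and $k$.
\end{theorem}

\begin{theorem}[Beck \& Fiala~\cite{BF}]\label{thm:BF}
For every multigraph $G$ and every $y\colon E(G)\to[0,1]$, there is a spanning subgraph $H$ with
$|d_H(v)-y(v)|\le2$ for all $v$.
\end{theorem}

\subsection{Vertices of comparable degrees}

We begin with vertices of bounded degree. The next proof is the multi-star argument of Ma and
Xie~\cite{MX}, adapted to several classes of vertices. Nothing is assumed about the vertices outside
the classes.

\begin{lemma}\label{lem:classes}
For all positive integers $N$ and $\Delta$ there is $C$ with the following property. Let $U_1,\dots,U_N$ be disjoint sets of
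vertices of a multigraph $G$, where all vertices of $U_i$ have the same degree $d_i\le\Delta$.
Then $G$ has a spanning subgraph $H$ such that, for all $i$ and $0\le k\le d_i$, the number $a_i(k)$ of
vertices $v\in U_i$ with $d_H(v)=k$ differs from $\frac{|U_i|}{d_i+1}$ by at most $C$.
\end{lemma}

\begin{proof}
For a spanning subgraph $H$ and $0\le k\le d_i+1$, put
$b_i(k)=\sum_{j<k}\big(a_i(j)-\frac{|U_i|}{d_i+1}\big)$. Then $b_i(0)=b_i(d_i+1)=0$.
Let $A=2\Delta+2$, and for $1\le r\le N\Delta+1$ let
$$
\Phi_r=\sum_{i,k}\max\{|b_i(k)|-3rA,\,0\}\,.
$$
Choose $H$ for which $(\Phi_1,\Phi_2,\dots)$ is lexicographically smallest. At most $N\Delta$ of the
numbers $b_i(k)$ are nonzero, so we can fix $r$ such that, with $\alpha=3rA$, no $|b_i(k)|$ lies in
$[\alpha-A,\alpha+A]$. It suffices to show that $\Phi_r=0$, as then all the deviations are at most
$2\alpha$. Suppose that $\Phi_r>0$.

Call $(i,k)$ \emph{high} if $b_i(k)>\alpha$, and \emph{low} if $b_i(k)<-\alpha$. A change of the degree of
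a vertex of $U_i$ between $k-1$ and $k$ is a \emph{step across} $(i,k)$. An upward step decreases
$b_i(k)$ by $1$, and a downward step increases it by $1$. A step is \emph{useful} if it goes up across a
high pair or down across a low pair, and \emph{harmful} if its reverse is useful.
Let $u^+(v)$ and $u^-(v)$ be the largest numbers of consecutive useful steps which $v$ can make from
$d_H(v)$, upwards and downwards respectively. Define $h^+(v)$ and $h^-(v)$ likewise for harmful steps.
For a vertex outside the classes, no step is useful or harmful.

Let $(i,j),\dots,(i,k)$ be a maximal run of high pairs. A vertex of $U_i$ of degree $x\in[j-1,k]$ in $H$ has
$u^+=k-x$ and $h^-=x-j+1$. The numbers $k+j-1-2x$ sum to zero over this range, so summation by parts
shows that the run contributes
$$
\sum_{x=j-1}^{k}(k+j-1-2x)\,a_i(x)
=2\sum_{x=j}^{k}b_i(x)-(k-j+1)\big(b_i(j-1)+b_i(k+1)\big)>0
$$
to $\sum_v(u^+(v)-h^-(v))$. In the same way, each maximal run of low pairs contributes a positive amount to
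$\sum_v(u^-(v)-h^+(v))$. Therefore $\sum u^+>\sum h^+$ or $\sum u^->\sum h^-$. We treat the first case;
the second is symmetric, with deletions in place of additions.

Let every vertex $v$ choose $u^+(v)$ incident edges outside $H$ and offer them to their other ends.
Some vertex $w$ is offered at least $p=h^+(w)+1\le\Delta+1$ edges. Add $p$ of them to $H$.
The offering vertices make $p$ steps in total, all useful. The vertex $w$ also makes $p$ steps, and the last
one is not harmful. No $b_i(k)$ moves by more than $A$ in the process. Hence each useful step decreases each
of $\Phi_1,\dots,\Phi_r$ by $1$, any step increases each of them by at most $1$, and the last step of $w$
does not increase $\Phi_r$. So $\Phi_1,\dots,\Phi_{r-1}$ do not increase and $\Phi_r$ decreases,
contrary to the choice of $H$.
\end{proof}

We now extend this to large degrees, at the price of measuring the distribution only against slowly varying
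functions.

\begin{lemma}\label{lem:coarse}
For all $0<\eps<1$ and $R\ge1$ there is $C$ with the following property. Let $D\ge1$, and let $U$ be a set
of vertices of a multigraph $G$ with $D/R\le d(v)\le D$ for $v\in U$. For each $v\in U$, let $\kappa_v$
be an $(R/D^2)$-Lipschitz probability density on $\R$ vanishing outside $[-D,3D]$.
Then there is $y\colon E(G)\to[0,1]$ such that, for every $k\in\R$,
$$
\sum_{v\in U}\kappa_v\big(k-y(v)\big)\le\sum_{v\in U}\frac1{d(v)}+\frac{\eps|U|}{D}+C\,.
$$
\end{lemma}

\begin{proof}
We may assume that $U\ne\emptyset$ and that every edge meets $U$. Put $\eta=\frac{\eps}{9R}$.
Take two copies $v^+,v^-$ of each $v\in U$ and one further vertex $*$, and set $v^+=v^-=*$ for
$v\notin U$. On these $2|U|+1$ vertices, replace each edge $uv$ of $G$ by the two edges $u^+v^-$ and
$u^-v^+$. Apply Theorem~\ref{thm:BSS} to this multigraph, and let $w(e)$ be the average of the two weights
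corresponding to $e\in E(G)$. At most $A|U|$ values $w(e)$ are nonzero, where $A=A(\eta)\ge1$.
The cuts around $v^+$ and $v^-$ show that $(1-\eta)d(v)\le w(v)\le d(v)$ for $v\in U$.

Let $x\in\R^U$, extended by $0$ outside $U$, and put $f(v^\pm)=\pm x_v$. Integrating over $\tau\in\R$ the upper
bound for the cut determined by $\{f>\tau\}$, we obtain
$$
\sum_{e=uv}w(e)\,|x_u+x_v|\le\sum_{e=uv}|x_u+x_v|\,.
$$
The two sides are the support functions of the compact convex sets
$\{(g(v))_{v\in U}:|g|\le w\}$ and $\{(g(v))_{v\in U}:|g|\le1\}$, where $g$ ranges over functions on
$E(G)$. Thus the first set is contained in the second.

Put $h=\frac{\eta^2D}{2AR}$, and let $G'$ have $\lfloor w(e)/h\rfloor$ copies of each edge $e$.
If a spanning subgraph $H'$ of $G'$ uses $j(e)$ copies of $e$, then $g=2hj-w$ satisfies $|g|\le w$.
So some $g'$ with $|g'|\le1$ has the same sums on $U$, and $y=(1+g')/2$ takes values in $[0,1]$ and satisfies
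\begin{equation}\label{eq:lift}
y(v)=\frac{d(v)-w(v)}2+h\,d_{H'}(v)\qquad\text{for all } v\in U.
\end{equation}
It remains to choose $H'$. Let $U'$ consist of the vertices of $U$ incident with at most $2A/\eta$ edges of
nonzero weight. Then $|U\setminus U'|\le\eta|U|$, and every $v\in U'$ has
$$
(1-2\eta)d(v)\le w(v)-\frac{2Ah}\eta\le h\,d_{G'}(v)\le D\,.
$$
In particular, $d_{G'}(v)\le2AR/\eta^2$.

Let $\tilde\kappa_v(x)=\kappa_v\big(x-\frac{d(v)-w(v)}2\big)$. The functions
$x\mapsto D\tilde\kappa_v(Dx)$ are $R$-Lipschitz and vanish outside $[-1,4]$. Hence $U'$ splits into
classes, whose number is bounded in terms of $\eps$ and $R$, such that within a class the degree in $G'$ is
constant and any two functions $\tilde\kappa_v$ differ by at most $\eta/D$ everywhere.
Let $H'$ and $C'$ be given by Lemma~\ref{lem:classes} for $G'$ and these classes, and take $y$ as
in~\eqref{eq:lift}.

Each $\tilde\kappa_v$ has integral $1$ and total variation at most $4R/D$, so
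$h\sum_{j\in\mathbb Z}\tilde\kappa_v(k-hj)\le1+4Rh/D\le1+\eta$. Comparing all members of a class $X$
of degree $d'$ with one of them, we get
$$
\sum_{v\in X}\kappa_v\big(k-y(v)\big)
\le\Big(\frac{|X|}{d'+1}+C'\Big)\frac{1+\eta}h+\frac{\eta|X|}D
\le\sum_{v\in X}\frac1{d(v)}+\frac{7R\eta|X|}D+\frac{2C'}h\,,
$$
where we used $\frac{1+\eta}{1-2\eta}\le1+6\eta$ and $d(v)\ge D/R$.
Each vertex of $U\setminus U'$ contributes at most $\sup\kappa_v\le2R/D$.
As $1/h\le2AR/\eta^2$, summing over the classes proves the lemma.
\end{proof}

\subsection{Fixing a random perturbation}

The number of possible degrees may be huge compared with $\beta_K(G)$, so a union bound over all of them is
not available. The following lemma replaces it. Its error term does not depend on the number of rounds.

A \emph{layered system} on a finite set $W$ is given by integers $z_v$ and $r(v)\ge0$ for $v\in W$, by multigraphs $J_t$ on $W$ of
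maximum degree at most $8\cdot2^t$ for $t\ge1$, and by random variables
\begin{equation}\label{eq:system}
Z_v=z_v+\sum_{t=1}^{r(v)}\Big(T_{v,t}+\sum_{u\ne v,\ r(u)\ge t}f_{v,u,t}(T_{u,t})\Big)\qquad(v\in W).
\end{equation}
Here the variables $T_{v,t}$ are independent, $T_{v,t}$ is the sum of two independent uniform elements of
$\{0,\dots,2^t-1\}$, and $f_{v,u,t}$ is an integer-valued function bounded in absolute value by the
multiplicity of $uv$ in $J_t$. We refer to $t$ as the \emph{round}. Note that for every integer $j$,
\begin{equation}\label{eq:triangle}
\Pr(T_{v,t}=j)\le2^{-t}\qquad\text{and}\qquad|\Pr(T_{v,t}=j+1)-\Pr(T_{v,t}=j)|\le4^{-t},
\end{equation}
and both bounds persist when an independent integer-valued variable is added to $T_{v,t}$.

\begin{lemma}\label{lem:fix}
Let $Q$ exceed a sufficiently large absolute constant. If a layered system satisfies
$\sum_{v}\Pr(Z_v=k)\le Q$ for every $k$, then in some outcome each value is taken by at most $Q+4Q^{2/3}$
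of the variables $Z_v$.
\end{lemma}

\begin{proof}
We fix the rounds in decreasing order of $t$. We show that round $t$ can be fixed so that, for every $k$,
the conditional expectation of $|\{v:Z_v=k\}|$ grows by at most $Q^{2/3}2^{-t/3}$.
This suffices, since $\sum_{t\ge1}2^{-t/3}<4$.

Suppose that all rounds above $t$ have been fixed, and put $a=2^t$. Let $M_k\le2Q$ be the current
conditional expectations, and let $M'_k$ be the conditional expectations given also round $t$.
The terms of~\eqref{eq:system} which are not yet fixed sum to at most $20a$ in absolute value.
Let $W_k$ be the set of vertices $v$ with $r(v)\ge t$ for which the fixed part of $Z_v$ is within $20a$
of $k$. Only the contributions of these vertices to $M'_k$ depend on round $t$.
Each of them surely has $|Z_v-k|\le40a$, so $|W_k|\le(80a+1)\cdot2Q=O(aQ)$.

For $v\in W_k$, write $Z_v=X_v+Y_v$, where $Y_v$ collects the rounds below $t$.
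The contribution of $v$ to $M'_k$ is $\Pr(Y_v=k-x)$ evaluated at $x=X_v$, and this is a
$(4/a^2)$-Lipschitz function of the integer $x$. Indeed, this is trivial for $t=1$, and for $t\ge2$ it follows
from~\eqref{eq:triangle}, as $T_{v,t-1}$ is independent of the other summands of $Y_v$.
Changing $T_{u,t}$ changes $X_u$ by at most $2a$, and any other $X_v$ by at most twice the
multiplicity of $uv$ in $J_t$. So it changes $M'_k$ by at most
$$
c_u=\frac4{a^2}\big(2a\cdot\mathbf 1_{u\in W_k}+2\,e_{J_t}(u,W_k)\big),
$$
where $e_{J_t}(u,W_k)$ counts the edges of $J_t$ from $u$ to $W_k$.
We have $\max_uc_u=O(1/a)$ and $\sum_uc_u=O(|W_k|/a)=O(Q)$, so $\sum_uc_u^2=O(Q/a)$.
Since $M'_k$ has mean $M_k$, McDiarmid's inequality gives
$$
\Pr\big(M'_k>M_k+Q^{2/3}a^{-1/3}\big)\le\exp\big(-\Omega((aQ)^{1/3})\big).
$$
This event is determined by the $O(a^2Q)$ variables $T_{u,t}$ with $u$ in $W_k$ or adjacent to $W_k$ in
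$J_t$. Each vertex lies in $O(a)$ of the sets $W_k$, so each variable is relevant to $O(a^2)$ events.
Every event is therefore independent of the family of all but $O(a^4Q)$ others. For large $Q$, the Local Lemma provides an
outcome of round $t$ in which none of them occurs.
\end{proof}

\subsection{General multigraphs}

We prove a version of Theorem~\ref{thm:main} with shifted degrees, which will be needed in
Section~\ref{sec:strength}. Theorem~\ref{thm:main} follows by taking $o=0$ and
$q=\max\{\beta_K(G),K\}$, and then enlarging $K$.

\begin{theorem}\label{thm:shifted}
For every $\eps>0$, the following holds for all sufficiently large $K$. Let $q\ge K$, let $G$ be a multigraph
with $\beta_K(G)\le q$, and for each vertex $v$ let $o(v)$ be an integer with $0\le o(v)\le d(v)$.
Then $G$ has a spanning subgraph $H$ such that $o(v)+d_H(v)$ takes each value at most $(1+\eps)q$ times.
\end{theorem}

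\begin{proof}
We may assume that $\eps\le\frac1{10}$, and it suffices to obtain the bound $(1+27\eps)q$. Put
$$
\theta=\frac{\eps^3}{10^5},\qquad B=\frac{64}{\eps\theta},\qquad p=\Big\lceil\frac B\eps\Big\rceil.
$$
Choose, in this order, integers $D_0\ge64/\eps$ with $\sum_{x\ge D_0}60x\,e^{-\eps x/8}\le\eps$,
then $D_1\ge(40D_0^2+4B^2)/\eps$, and $\Lambda\ge9D_1/\eps$.
Finally, let $K\ge\Lambda^{2p}$ be large. Below, $C$ denotes constants which depend on $\eps$ but not on $K$.
We construct $H$ in four stages.

\bigskip\noindent
{\bf Stage 1: Reserving edges.}\quad
Independently, let each edge be \emph{owned} by its first end with probability $\eps$, be owned by its
second end with probability $\eps$, and otherwise be \emph{free}. Let $d_0(v)$ be the number of free edges at
$v$. A vertex $v$ with $c(v)\ge D_0$ is \emph{spoiled} unless
\begin{enumerate}[(a)]
\item $v$ owns at least $\eps d(v)/2$ edges;
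\item $v$ owns at least $\eps c(v)/2$ edges $vu$ with $c(u)\ge c(v)$; and
\item $d_0(v)\ge(1-3\eps)d(v)$.
\end{enumerate}
By the Chernoff bounds, $v$ is spoiled with probability at most $3e^{-\eps c(v)/8}$. By
Observation~\ref{obs:count}$(ii)$, the expected number of spoiled vertices is thus at most $\eps q$.
As $d_0(v)$ is binomial, the expectation of $\frac1{d_0(v)+1}$ is at most
$\frac1{(1-2\eps)(d(v)+1)}\le\frac{1+3\eps}{d(v)+1}$. The vertices of degree below $D_1$ have total mass at
most $q$, so we can fix an outcome in which
\begin{equation}\label{eq:reserve}
|\{\text{spoiled vertices}\}|+\sum_{v\,:\ d(v)<D_1}\Big(\frac1{d_0(v)+1}-\frac1{d(v)+1}\Big)\le4\eps q\,.
\end{equation}

From now on we make no attempt to control the spoiled vertices, or the vertices with $c(v)<D_0$ and
$d(v)\ge D_1$. There are at most $40qD_0^2/D_1\le\eps q$ of the latter. Let $W$ be the set of all other
vertices, so that $|V(G)\setminus W|\le5\eps q$. A vertex of $W$ is \emph{large} if $d(v)\ge D_1$.
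Every large vertex has $c(v)\ge D_0$ and satisfies (a)--(c).

\bigskip\noindent
{\bf Stage 2: Randomizing the owned edges.}\quad
For $v\in W$ with $c(v)\ge D_0$, let $r(v)$ be the largest integer with $2^{r(v)}\le\eps c(v)/32$.
For the other $v\in W$, put $r(v)=0$. For each $t=1,\dots,r(v)$, the vertex $v$ assigns $4\cdot2^t$ of the
edges from (b) to round $t$, using each edge at most once. This takes at most $\eps c(v)/4$ edges.
All owned edges not assigned to a round are put into $H$.

Fix $t$. At every vertex $u$ of $G$, consider the edges of round $t$ which are incident with $u$ but not
owned by $u$. Form disjoint pairs of such edges with different owners for as long as possible. The edges left
over have a common owner, so there are at most $4\cdot2^t$ of them. We regard each pair $vu,v'u$ as a
\emph{switch} with ends $v$ and $v'$, whose two states are that exactly one or exactly the other of its edges lies
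in $H$. We regard each leftover edge as a switch with the same ends as the edge, whose two states are that
it does or does not lie in $H$. Thus each switch contributes $0$ to the degree of a given end in one state, and
$1$ in the other. Its state affects no other degree.

Let $J_t$ be the multigraph of switches of round $t$. Its maximum degree is at most $8\cdot2^t$.
A vertex $v\in W$ with $r(v)\ge t$ has degree at least $4\cdot2^t$ in $J_t$, while by (b) the vertices of
$W$ with $r(v)<t$ are isolated. Orient $J_t$ so that at each vertex the indegree and the outdegree differ
by at most $1$. Each $v\in W$ with $r(v)\ge t$ lists $2^{t+1}-2$ of its outgoing switches, sets the first
$T_{v,t}$ of them to contribute $1$ to its own degree, and sets the rest of the list to contribute $0$.
Here the variables $T_{v,t}$ are as in~\eqref{eq:system}. Unlisted switches get arbitrary fixed states.

For $v\in W$, let $Z_v$ be $o(v)$ plus the number of non-free edges at $v$ lying in $H$.
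These variables form a layered system on $W$, with the multigraphs $J_t[W]$.
Let $\kappa_v$ be the piecewise linear function with $\kappa_v(j)=\Pr(Z_v=j)$ for integers $j$.
It is a probability density vanishing outside $[-1,2d(v)+1]$.
If $v$ is large, then (a) and~\eqref{eq:triangle} give
\begin{equation}\label{eq:kernel}
Z_v\ge\frac{\eps d(v)}4,\qquad
\sup\kappa_v\le\frac{64}{\eps c(v)},\qquad
\kappa_v\text{ is }\Big(\frac{64}{\eps c(v)}\Big)^2\text{-Lipschitz}.
\end{equation}
A large vertex is \emph{thin} if $c(v)<\theta d(v)$, and \emph{thick} otherwise.
For a thick vertex, $\frac{64}{\eps c(v)}\le\frac B{d(v)}$.

\bigskip\noindent
{\bf Stage 3: Choosing the free edges.}\quad
For $i\ge0$, let \emph{layer} $i$ consist of the vertices with $\Lambda^i\le d(v)+1<\Lambda^{i+1}$.
For each $j\ge0$, one of the layers $jp+1,\dots,jp+p$ has mass at most $q/p$; choose one and call it a
\emph{separator}. The maximal runs of the remaining layers form \emph{groups} $V_1,V_2,\dots$, listed in
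increasing order of degrees. Each group consists of at most $2p$ layers, and so has mass at most $q$.
Layer $0$ lies in $V_1$, so all vertices of $W$ outside $V_1$ are large.

Let $U_j$ consist of the vertices $v\in V_j\cap W$ which are not thin and send at most $\eps d(v)$ edges to
$V_1\cup\dots\cup V_{j-1}$. Let $G_j$ be formed by the free edges meeting $U_j$ and missing
$U_1\cup\dots\cup U_{j-1}$. By (c), every large $v\in U_j$ satisfies
\begin{equation}\label{eq:Gj}
d_{G_j}(v)\ge(1-4\eps)d(v),\qquad\text{and hence}\qquad\frac1{d_{G_j}(v)}\le\frac{1+9\eps}{d(v)+1}\,.
\end{equation}
We choose spanning subgraphs $H_j$ of $G_j$, for $j=1,2,\dots$ in turn, and let $F$ be their union.
Since no edge of a later $G_i$ meets $U_j$, the degrees in $F$ of the vertices of $U_j$ are determined once $H_j$ is chosen.
We claim that the choices can be made so that
\begin{equation}\label{eq:group}
\sum_{v\in U_j}\kappa_v\big(k-d_F(v)\big)\le(1+14\eps)q+C\qquad\text{for all $j$ and all integers $k$.}
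\end{equation}

In $U_1$ all degrees are less than $\Delta=\Lambda^{2p}$, so $|U_1|\le\Delta q$. Also $d_{G_1}=d_0$ on $U_1$.
Split $U_1$ into a bounded number of classes, within each of which $d_0$ is constant and any two functions
$\kappa_v$ differ by at most $\eps/\Delta$. Let $H_1$ be given by Lemma~\ref{lem:classes}.
As $\sum_{i\in\mathbb Z}\kappa_v(i)=1$, the left side of~\eqref{eq:group} is at most
$\sum_{v\in U_1}\frac1{d_0(v)+1}+\eps q+C$. Now~\eqref{eq:group} follows from~\eqref{eq:reserve}
and~\eqref{eq:Gj}.

Let $j\ge2$, and let $D=\Lambda^{i+1}$, where $i$ is the last layer of $V_j$. Then $|U_j|\le qD$, and all
vertices of $U_j$ are thick. For $v\in U_j$, let $g_v$ be the degree of $v$ in $H_1\cup\dots\cup H_{j-1}$.
By~\eqref{eq:kernel} and~\eqref{eq:Gj}, Lemma~\ref{lem:coarse} applies to $G_j$, the set $U_j$ and the densities
$x\mapsto\kappa_v(x-g_v)$, with $R=4B^2\Lambda^{4p}$. It gives $y\colon E(G_j)\to[0,1]$ with
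$$
\sum_{v\in U_j}\kappa_v\big(k-g_v-y(v)\big)\le(1+10\eps)q+C\qquad\text{for all }k.
$$
Round $y$ to a subgraph $H_j$ by Theorem~\ref{thm:BF}. This increases the sum by at most
$\sum_{v\in U_j}2B^2/d(v)^2\le4B^2q/D_1\le\eps q$, and so~\eqref{eq:group} holds.
The free edges of $H$ will be those of $F$.

\bigskip\noindent
{\bf Stage 4: Fixing the switches.}\quad
We have $o(v)+d_H(v)=Z_v+d_F(v)$ for $v\in W$. Fix an integer $k$, and let $S$ be the set of vertices of $W$
for which this variable equals $k$ with positive probability. We estimate
$$
E_k=\sum_{v\in S}\kappa_v\big(k-d_F(v)\big).
$$
Every $v\in S$ has $d(v)\ge k/2$, and by~\eqref{eq:kernel} every large $v\in S$ has $d(v)\le4k/\eps$.
If all vertices of $S$ are large, then their degrees are within a factor $8/\eps<\Lambda$ of each other.
Otherwise $k<2D_1$, and $S$ lies in layer $0$. In both cases $S$ lies in two consecutive layers, so it
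meets at most one group $V_j$ and at most two separators. Apart from the vertices of $U_j$, which are covered
by~\eqref{eq:group}, three kinds of vertices contribute to $E_k$.
\begin{itemize}
\item \emph{Thick vertices in separators.} Each contributes at most $\frac{B}{d(v)}\le\frac{2B}{d(v)+1}$,
so together they contribute at most $4Bq/p\le4\eps q$.

\item \emph{Thick vertices in $V_j\setminus U_j$.} Here $j\ge2$. Let $D'=\Lambda^i$, where $i$ is the first
layer of $V_j$. The vertices of the earlier groups have $d(v)+1<D'/\Lambda$, so by
Observation~\ref{obs:count}$(i)$ their degrees sum to at most $2q(D'/\Lambda)^2$. Each vertex in question
sends them more than $\eps D'/2$ edges, and contributes at most $2B/D'$. The total is at most
$8Bq/(\eps\Lambda^2)\le\eps q$.

\item \emph{Thin vertices.} These have $c(v)<x_0$, where $x_0=4\theta k/\eps$. Let $x=2^{-i}x_0$ with $i\ge0$.
By Observation~\ref{obs:count}$(ii)$, at most $80qx^2/k$ of them satisfy $x/2<c(v)\le x$, and
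by~\eqref{eq:kernel} each of those contributes at most $\frac{128}{\eps x}$. Summing over $i$ gives at most
$\frac{10240\,q}{\eps k}\cdot2x_0\le\eps q$.
\end{itemize}
Altogether $E_k\le(1+20\eps)q+C$, which is at most $Q=(1+21\eps)q$ because $q\ge K$.
We apply Lemma~\ref{lem:fix} to the layered system $Z_v+d_F(v)$. It gives states of the switches for which each
value is taken by at most $Q+4Q^{2/3}\le(1+22\eps)q$ vertices of $W$.
There are at most $5\eps q$ other vertices, and the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:strength}}\label{sec:strength}

Theorem~\ref{thm:shifted} will give a weighting in which the weighted degrees are spread out, up to
clusters of bounded size. To break up the clusters we use the following special case of a matching theorem
of Delcourt and Postle. The \emph{codegree} of two vertices of a hypergraph is the number of edges containing both.

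\begin{theorem}[Delcourt \& Postle~\cite{DP}]\label{thm:DP}
For every $\eps>0$, the following holds for all large $\Delta$. Consider a multi-hypergraph on the disjoint union
of sets $\mathcal A$ and $\mathcal B$, in which every edge has at most $6$ vertices, exactly one of them in $\mathcal A$.
Suppose that all degrees in $\mathcal A$ are at least $(1+\eps)\Delta$, all degrees in $\mathcal B$ are at most
$\Delta$, and all codegrees are at most $\Delta^{9/10}$. Then some matching covers $\mathcal A$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:strength}]
Let $\eps\le\frac1{10}$, and let $K\ge1/\eps$ be an integer for which Theorem~\ref{thm:shifted} holds.
Put $P=\lceil(1+4\eps)K\rceil$, so that $(1+\eps)K\le(1-2\eps)P$ and $P\le(1+5\eps)K$.
Let $M$ be a large multiple of $P$, depending only on $\eps$. With
$$
x=\max_{D>0}\sum_{v\,:\ D\le d(v)<2KD}\frac1{d(v)}\,,
$$
it suffices to prove that $s(G)\le(1+5\eps)x+O_\eps(1)$.

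Let $L=\max\{\lceil x/K\rceil,9M\}$, and let $G'$ have $L$ copies of each edge of $G$.
If two of the numbers $Ld(v)+1$ have ratio less than $K$, then the corresponding degrees in $G$ have ratio
less than $2K$. Hence $\beta_K(G')\le x/L\le K$. Apply Theorem~\ref{thm:shifted} to $G'$, with $q=K$ and
$o(v)=9Md(v)$. If the resulting subgraph contains $j(e)$ copies of $e$, then give $e$ the weight $P(9M+j(e))$.
All weights lie between $9M$ and $P(9M+L)\le(1+5\eps)x+O_\eps(1)$. All weighted degrees $\sigma(v)$ are
multiples of $P$, and each value is taken at most $(1-2\eps)P$ times. We shall make them distinct by changing
each weight by at most $8M$.

We use the block partition of a tree from~\cite{Deng}. In each component, take a rooted spanning tree, list its vertices in
preorder, and cut the list into \emph{blocks} of $3$, $4$ or $5$ consecutive vertices. Let $\chi(v)=\pm1$
according to the parity of the depth of $v$. Suppose that integers $\tau(v)$ satisfy
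$\sum\chi(v)\tau(v)=0$ on each block, and $|\tau(v)|\le M$. For each non-root vertex $v$, add
$\chi(v)\sum_u\chi(u)\tau(u)$ to the weight of the edge from $v$ to its parent, where $u$ ranges over the subtree
rooted at $v$. This changes the weighted degree of every vertex $v$ by exactly $\tau(v)$. A subtree is an interval
of the list, so it splits at most two blocks, and no weight changes by more than $8M$.

For a block $v_1,\dots,v_b$ and $X\in\{1,\dots,M\}^5$, put
$$
\tau_X(v_i)=\chi(v_i)(X_i-X_{i+1})\quad(1\le i<b),\qquad\tau_X(v_b)=\chi(v_b)(X_b-X_1).
$$
These numbers satisfy the conditions above. Let $\mathcal A$ be the set of blocks, and let $\mathcal B$ be the set of integers within distance $M$ of
some $\sigma(v)$. For each block and each $X$ such that the $b$ integers $\sigma(v_i)+\tau_X(v_i)$ are distinct,
form a hyperedge consisting of the block and these integers. A matching covering $\mathcal A$ gives the
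required weighting, so it remains to check the hypotheses of Theorem~\ref{thm:DP} with
$\Delta=\lceil(1-2\eps)M^5\rceil$.

Since $b\ge3$, any two of the $\tau_X(v_i)$ are linearly independent forms in $X$. So a given pair of the
$b$ integers coincides for at most $M^4$ choices of $X$, and every block has degree at least
$M^5-10M^4\ge(1+\eps)\Delta$.

For uniformly random $X$, each $\tau_X(v)$ is distributed as $X_1-X_2$, which is uniform modulo $P$.
Thus the degree of an integer $k$ is at most
$$
M^5\sum_v\Pr\big(X_1-X_2=k-\sigma(v)\big)
\le M^5(1-2\eps)P\cdot\Pr\big(X_1-X_2\equiv k\ (\mathrm{mod}\ P)\big)\le\Delta\,.
$$

A block and an integer have codegree at most $5M^4$. For distinct integers $k$ and $k'$, at most $3M$
vertices $v$ satisfy $|\sigma(v)-k|\le M$. Each of them shares its block with at most $4$ other vertices $v'$, and at most $M^3$
choices of $X$ send $v$ to $k$ and $v'$ to $k'$. So all codegrees are at most $12M^4\le\Delta^{9/10}$, and
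Theorem~\ref{thm:DP} applies.
\end{proof}

\section{Concluding remarks}

In a $d$-regular multigraph the numbers $m(H,k)-\frac n{d+1}$, $0\le k\le d$, sum to zero. Theorem~\ref{thm:main} therefore gives a
nearly degree-balanced decomposition throughout the range $d=o(n)$, whatever the multiplicities are.

\begin{corollary}
If $d=o(n)$, then every $d$-regular multigraph of order $n$ has a spanning subgraph $H$ with
$$
m(H)=(1+o(1))\frac n{d+1}\qquad\text{and}\qquad\sum_{k=0}^d\Big|m(H,k)-\frac n{d+1}\Big|=o(n)\,.
$$
\end{corollary}

Unlike the theorem of~\cite{MPS} for graphs, this gives no lower bound on an individual $m(H,k)$.
Indeed, our construction avoids the smallest degrees on purpose.

Both main theorems are asymptotically tight well beyond the regular case. If $G$ has $n_j$ vertices of degree
$j$, then counting the available values gives $m(H)\ge\max_j\frac{n_j}{j+1}$ for every spanning subgraph $H$, and
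$s(G)\ge\max_j\frac{n_j}j$. When any two distinct degrees of $G$ differ by a factor of at least $2K$, these
maxima are exactly the band sums in Theorems~\ref{thm:main} and~\ref{thm:strength}.
For an arbitrary graph as in Theorem~\ref{thm:strength}, fewer than $KD\,s(G)$ vertices have degree below $KD$.
So its band sum is at most $K\,s(G)$, and the theorem is always tight up to a constant factor.

We believe that the factor $1+\eps$ is unnecessary once the sums are taken over all vertices.

\begin{conjecture}
There is a constant $C$ such that every multigraph has a spanning subgraph $H$ with
$m(H)\le\sum_v\frac1{d(v)+1}+C$, and every graph $G$ with no component of order at most $2$ has
$s(G)\le\sum_v\frac1{d(v)}+C$.
\end{conjecture}

For each fixed $\eps$, our theorems give these bounds whenever no band of ratio $K$ carries more than a fraction
$\frac1{1+\eps}$ of the relevant sum. The case that remains is thus the one in which almost all of the sum
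comes from vertices of comparable degrees.

\end{document}
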